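\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}

\title[The optimal order of jet determination]{The optimal order of jet determination for Levi nondegenerate submanifolds in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc-Centi and Meylan extended the $2$-jet determination theorem of Chern and Moser to codimension $2$, and this theorem is known to fail from codimension $4$ on. For every CR dimension $n$ and codimension $d$, we compute the least $k$ such that the automorphisms of all $C^2$-smooth Levi nondegenerate generic submanifolds of type $(n,d)$ are determined by their $k$-jets. For $d\ge2$ its largest value is $\lfloor\sqrt d\rfloor+\lfloor\sqrt{d-1}\rfloor$, whereas the general bound previously known was $d+1$.
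\end{abstract}

\maketitle

\section{Introduction}

One of the lessons of the local equivalence problem is that a biholomorphism between real submanifolds of complex space has very little freedom. The standard instance is the theorem of Chern and Moser \cite{CM}: a germ of biholomorphism between Levi nondegenerate hypersurfaces is fixed once its derivatives of order at most $2$ are prescribed at one point.

For Levi nondegenerate submanifolds of codimension $d>1$, some finite jet still suffices \cite{Be1,Za,KZ}. In the real-analytic case, jets of order $d+1$ are enough \cite[Theorem 12.3.11]{BER}. Blanc-Centi and Meylan \cite{BM} proved that $2$-jets suffice for $C^3$-smooth submanifolds of codimension $2$, and Beloshapka \cite{Be2} settled codimension $3$ in the same sense. For $2$-jet determination under further assumptions on the Levi map we refer to \cite{BBM,Tu1,Tu2,BeM}. On the other hand, Meylan \cite{Me} found a counterexample in codimension $5$. Gregorovi\v c and Meylan \cite{GM} then found one in codimension $4$, as well as quadrics of codimension $r^2+1$ which require $2r$-jets. Recently, Aminev and Beloshapka \cite{AB} determined the dimensions in which counterexamples exist. To our knowledge, the optimal order was not known in any of these dimensions.

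\medskip

We consider a generic submanifold $M\subset\C^{n+d}$ through $0$, of codimension $d$ and of class $C^2$, as a perturbation of its model quadric
\begin{equation}\label{Q}
Q=\{(z,w)\in\C^n\times\C^d:\ \im w_j={}^t\bar zA_jz,\quad j=1,\dots,d\}.
\end{equation}
We say that $M$ has {\it type} $(n,d)$. It is {\it Levi nondegenerate} at $0$ if the Hermitian matrices $A_j$ are linearly independent and have no common kernel. This is the assumption made in \cite{BM}, and it forces $d\le n^2$. We write $Aut(M,0)$ for the group of germs of biholomorphisms fixing $0$ and preserving $M$. For $1\le d\le n^2$, set
$$
k(n,d)=\max\Big\{2,\ \min\Big\{\lfloor\sqrt d\rfloor+\lfloor\sqrt{d-1}\rfloor,\ \ 2n-2\lceil\sqrt{d-1}\,\rceil\Big\}\Big\}.
$$

\begin{theo}\label{main}
Let $1\le d\le n^2$ and $k=k(n,d)$.
\begin{enumerate}
\item If $M$ is a $C^2$-smooth generic submanifold of type $(n,d)$, Levi nondegenerate at $0$, then the elements of $Aut(M,0)$ are determined by their $k$-jets at $0$.
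\item There is a Levi nondegenerate quadric $Q$ of type $(n,d)$ for which the elements of $Aut(Q,0)$ are not determined by their $(k-1)$-jets at $0$.
\end{enumerate}
\end{theo}

In particular, the optimal order in codimension $d\ge2$ is $\lfloor\sqrt d\rfloor+\lfloor\sqrt{d-1}\rfloor$, and the optimal order in CR dimension $n\ge2$ is $2\lfloor n/2\rfloor$. The first values are
$$
\begin{array}{c|c|c|c|c|c|c|c}
d&1\text{--}3&4&5\text{--}8&9&10\text{--}15&16&17\text{--}24\\ \hline
\max_n k(n,d)&2&3&4&5&6&7&8
\end{array}
$$
The same order works for finitely smooth CR diffeomorphisms (Corollary \ref{CR}).

Theorem \ref{main} rests on a statement about the graded Lie algebra $hol(Q,0)=\oplus_{\mu\ge-2}G_\mu$ of infinitesimal automorphisms of $Q$. Here $z$ has weight $1$ and $w$ has weight $2$, so our weights are twice those of \cite{BM}.

\begin{theo}\label{weights}
Let $1\le d\le n^2$ and $r\ge2$, and consider the condition
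\begin{equation}\label{range}
r^2\le d\le(n-r)^2+1.
\end{equation}
\begin{enumerate}
\item If a Levi nondegenerate quadric of type $(n,d)$ has $G_{4r-5}\ne\{0\}$, then \eqref{range} holds. If it has $G_{4r-3}\ne\{0\}$, then in addition $d>r^2$.
\item If \eqref{range} holds, some Levi nondegenerate quadric of type $(n,d)$ has $G_{4r-4}\neq\{0\}$. If in addition $d>r^2$, it can be chosen with $G_{4r-2}\ne\{0\}$.
\end{enumerate}
The largest weight that occurs for Levi nondegenerate quadrics of type $(n,d)$ is $2k(n,d)-2$.
\end{theo}

The general bound on the weights known before was $2d$ \cite{Be2}. The statements on $G_3$ and $G_4$ (the case $r=2$) form the main theorem of \cite{AB}, and our proof does not rely on it. For $(n,d)=(4,4)$ the largest weight is $4$, which answers Question 9 of \cite{Be3}. The examples with $G_{4r-2}\ne\{0\}$ are essentially those of \cite{GM}, which therefore turn out to be optimal. The examples with $d=r^2$ generalize the quadric of type $(4,4)$ in \cite{Be3}.

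\medskip

Section 2 fixes the notation. In Section 3, we recall the identities satisfied by a homogeneous vector field and reduce jet determination to the vanishing of one component of odd weight. Section 4 proves the two inequalities in \eqref{range} (Propositions \ref{lower} and \ref{upper}). In Section 5, we give the examples and deduce both theorems.

\section{Preliminaries}

Write $w=u+iv$. After a holomorphic change of coordinates, $M$ is a graph $v=\psi(z,\bar z,u)$, where $\psi$ is of class $C^2$, $\psi(0)=0$, $d\psi(0)=0$, and $\psi(z,\bar z,0)=B(z,\bar z)+o(|z|^2)$. Here $B$ is the complex bilinear map
$$
B(z,\zeta)=({}^t\zeta A_1z,\dots,{}^t\zeta A_dz),\qquad\text{so that}\quad \overline{B(z,\zeta)}=B(\bar\zeta,\bar z).
$$
We always assume Levi nondegeneracy. It means that the values of $B$ span $\C^d$, and that $B(z,\cdot)\neq0$ and $B(\cdot,z)\ne0$ for $z\ne0$. For subspaces $Z,Z'\subset\C^n$, we denote by $B(Z,Z')$ the linear span of the corresponding values of $B$. A {\it general} choice is a choice in a suitable nonempty Zariski open set.

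\begin{df}
The component $G_\mu$ is the real vector space of holomorphic vector fields $X=f\cdot\partial_z+g\cdot\partial_w$, with $f$ and $g$ weighted homogeneous polynomials of weights $\mu+1$ and $\mu+2$, such that
\begin{equation}\label{tan}
\im g=2\re B(f,\bar z)\quad\text{on }Q.
\end{equation}
\end{df}

Condition \eqref{tan} says that $\re X$ is tangent to $Q$. We have
$$
G_{-2}=\{e\cdot\partial_w:e\in\R^d\},\qquad G_{-1}=\{c\cdot\partial_z+2iB(z,\bar c)\cdot\partial_w:c\in\C^n\}.
$$
The Euler field $E=z\cdot\partial_z+2w\cdot\partial_w$ lies in $G_0$, and $[E,X]=\mu X$ for $X\in G_\mu$. The next lemma is classical.

\begin{lem}\label{trans}
If $X\in G_\mu\setminus\{0\}$ commutes with $G_{-1}$, then $\mu=-2$. Hence $G_\mu=\{0\}$ implies $G_\nu=\{0\}$ for $\nu\ge\mu\geq-2$.
\end{lem}

\begin{proof}
The complex span of $G_{-1}$ contains the fields $\partial_{z_j}$ and $B(z,\zeta)\cdot\partial_w$, whose brackets span the $\partial_{w_l}$. So $f$ and $g$ are constant, and $B(f,\zeta)=0$ for all $\zeta$. Thus $f=0$ and $\mu=-2$.
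\end{proof}

As in \cite{Tu2,AB}, orthogonality with respect to $B$ will play a role.

\begin{df}
We set
\begin{align*}
\{z_1,\dots,z_j\}^\perp&=\{\zeta:B(z_i,\zeta)=0\text{ for all }i\},\\
{}^\perp\{\zeta_1,\dots,\zeta_j\}&=\{z:B(z,\zeta_i)=0\text{ for all }i\}.
\end{align*}
By conjugation, spaces of these two kinds have the same minimal dimension $\delta_j$, attained at general $j$-tuples. We let $\kappa$ be the least $j$ with $\delta_j=0$.
\end{df}

\begin{lem}\label{delta}
We have $n=\delta_0>\delta_1>\dots>\delta_\kappa=0$ and $d\le(n-\delta_1)^2$.
\end{lem}

\begin{proof}
If $0\ne\zeta\in\{z_1,\dots,z_j\}^\perp$, there is $z_{j+1}$ with $B(z_{j+1},\zeta)\ne0$. This gives the first assertion. Next, choose $\zeta_0$ with $\dim{}^\perp\{\zeta_0\}=\delta_1$, and a complement $Z$ of this space. For $\zeta$ near $\zeta_0$, the space $B(Z,\zeta)$ has dimension $n-\delta_1$, so it equals $B(\C^n,\zeta)$. These $\zeta$ span $\C^n$, hence $B(Z,\C^n)=\C^d$. Since $\dim Z=n-\delta_1$ and $\dim B(z,\C^n)\le n-\delta_1$ for every $z$, the bound follows.
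\end{proof}

\section{The basic identities}

We denote by $\Delta_{z,\zeta}$ the derivative with respect to $w$ in the direction $B(z,\zeta)$. These operators commute and are bilinear in $(z,\zeta)$. For a polynomial $f$, we write $\bar f$ for the polynomial with conjugate coefficients. The identities below go back to Beloshapka (see \cite{Be1,Be2}).

\begin{lem}\label{ident}
Let $X=f\cdot\partial_z+g\cdot\partial_w\in G_\mu\setminus\{0\}$ and $m\ge1$.
\begin{enumerate}
\item If $\mu=2m-2$, then $f$ and $g$ are homogeneous of ordinary degree $m$.
\item If $\mu=2m-1$, then $f=\bar\alpha(w)+2i\beta(z,w)$ and $g=2iB(z,\alpha(w))$, where $\alpha\not\equiv0$ is homogeneous of degree $m$, and $\beta$ has degree $2$ in $z$ and $m-1$ in $w$. For all $z,\zeta,w$,
\begin{align}
B(\beta(z,w),\zeta)&=B(z,\Delta_{z,\zeta}\alpha(w)),\label{E1}\\
B(z,\Delta_{z,\zeta}^2\alpha(w))&=0,\label{E2}\\
\Delta^3_{z,\zeta}\alpha(w)&=0.\label{E3}
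\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
With $\omega=w-2iB(z,\zeta)$, the complexification of \eqref{tan} is the identity
$$
g(z,w)-\bar g(\zeta,\omega)=2iB(f(z,w),\zeta)+2iB(z,\bar f(\zeta,\omega))
$$
in the independent variables $z,\zeta,w$. Let $f_j,g_j$ be the parts of $f,g$ of degree $j$ in $z$, and collect the terms with $\deg_z-\deg_\zeta=j$. For $j\ge2$ we get $g_j(z,w)=2iB(f_{j+1}(z,w),\zeta)$, so $g_j=0$ and $f_{j+1}=0$. By parity, $(f,g)=(f_1,g_0)$ if $\mu$ is even, which proves (1), and $(f,g)=(f_0+f_2,g_1)$ if $\mu$ is odd.

In the odd case, put $\alpha=\bar f_0$ and $\beta=f_2/2i$. For $j=1$ we get
$$
g_1(z,w)=2iB(2i\beta(z,w),\zeta)+2iB\big(z,\alpha(w-2iB(z,\zeta))\big).
$$
The terms of degree $0,1,2$ in $\zeta$ give the formula for $g$, \eqref{E1} and \eqref{E2}. In particular, $\alpha\equiv0$ would force $X=0$. Differentiating \eqref{E2} with respect to $z$ in the direction $y$ gives
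$$
B(y,\Delta_{z,\zeta}^2\alpha)+2\Delta_{y,\zeta}B(z,\Delta_{z,\zeta}\alpha)=0.
$$
Apply $\Delta_{z,\zeta}$. By \eqref{E2} the second term disappears, so $B(y,\Delta^3_{z,\zeta}\alpha)=0$ for all $y$. This is \eqref{E3}.
\end{proof}

The next proposition is the Chern-Moser reduction to the model, used in \cite{BM} for $C^3$-smooth submanifolds. A scaling argument shows that $C^2$ is enough.

\begin{prop}\label{reduc}
Let $k\ge2$ and assume that $G_{2k-1}=\{0\}$. Then the elements of $Aut(M,0)$ are determined by their $k$-jets at $0$.
\end{prop}

\begin{proof}
It suffices to show that $h\in Aut(M,0)$ is the identity if $h-\id$ has no term of degree $\le k$. Suppose it is not. View $h-\id$ as a vector field, and let $Y\ne0$ be its homogeneous component of lowest weight $\mu$. Since $k\ge2$, we have $\mu\ge1$.

For $t>0$, let $\Lambda_t(z,w)=(tz,t^2w)$. The map $h_t=\Lambda_t^{-1}\circ h\circ\Lambda_t$ preserves $M_t=\{\varrho_t=0\}$, where $\varrho_t=v-t^{-2}\psi(tz,t\bar z,t^2u)$. As $t\to0$,
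\begin{equation}\label{scal}
h_t=\id+t^\mu Y+o(t^\mu)
\end{equation}
locally uniformly, and $\varrho_t\to\varrho_0=v-B(z,\bar z)$ in $C^1_{loc}$ because $\psi$ is $C^2$. Every $q\in Q$ is a limit of points $q_t\in M_t$, and the mean value theorem gives
$$
0=t^{-\mu}\big(\varrho_t(h_t(q_t))-\varrho_t(q_t)\big)\longrightarrow d\varrho_0(q)\,Y(q).
$$
Hence $Y\in G_\mu$, and $\mu\le2k-2$ by Lemma \ref{trans}. By Lemma \ref{ident}, $Y$ then contains a term of degree $\le k$, a contradiction.
\end{proof}

\section{The components $G_\mu$ of odd weight}

In this section, $X\in G_{2m-1}$ is a nonzero vector field, $m\ge1$, and $\alpha,\beta$ are given by Lemma \ref{ident}. We first bound $m$ in terms of $\kappa$.

Put $\Delta_i=\Delta_{z_i,\zeta_i}$. Let $s\ge0$ be the largest integer such that $\Delta_1^2\cdots\Delta_s^2\alpha$ is not identically zero as a polynomial in $w$ and the $z_i,\zeta_i$. Let $p=m-s\ge s$. Since the values of $B$ span $\C^d$,
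$$
\theta=\Delta_1^2\cdots\Delta_s^2\,\Delta_{s+1}\cdots\Delta_p\,\alpha
$$
is a nonzero polynomial in $(z_i,\zeta_i)_{i\le p}$, independent of $w$. If $p>s$, we also set
$$
\gamma=\Delta_1^2\cdots\Delta_s^2\,\Delta_{s+1}\cdots\Delta_{p-1}\,\beta(z_p,\cdot),
$$
which depends neither on $w$ nor on $\zeta_p$.

\begin{prop}\label{kappa}
We have $m\le2\kappa-1$. If $m=2\kappa-2$, one of the following holds:
\begin{itemize}
\item[(I)] $s=p=\kappa-1$, and $\theta\in\{z_1,\dots,z_{\kappa-1}\}^\perp$;
\item[(II)] $s<p=\kappa$, $\gamma\not\equiv0$, and $\gamma\in{}^\perp\{\zeta_1,\dots,\zeta_{\kappa-1}\}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{E2}, $\theta\in\{z_1,\dots,z_s\}^\perp$. As $\theta\ne0$ at general points, $s\le\kappa-1$.

Suppose that $p>s$. By \eqref{E1},
\begin{equation}\label{gt}
B(\gamma,\zeta_p)=B(z_p,\theta).
\end{equation}
We claim that $\theta=0$ when $\zeta_p=\zeta_i$ for some $i<p$. If $i\le s$, this holds because $\Delta_{z_i,\zeta_i}^2\Delta_{z_p,\zeta_i}\alpha=0$, by polarization of \eqref{E3}. If $i>s$, it follows from the maximality of $s$, since
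$$
4\Delta_{z_i,\zeta_i}\Delta_{z_p,\zeta_i}=\Delta^2_{z_i+z_p,\zeta_i}-\Delta^2_{z_i-z_p,\zeta_i}.
$$
Now \eqref{gt} gives $\gamma\in{}^\perp\{\zeta_1,\dots,\zeta_{p-1}\}$. So $p\le\kappa$ if $\gamma\not\equiv0$. If $\gamma\equiv0$, then $B(z_p,\theta)=0$. As $\theta$ is symmetric in the indices $s+1,\dots,p$, we get $\theta\in\{z_1,\dots,z_p\}^\perp$, and $p\le\kappa-1$.

In all cases $s\le\kappa-1$ and $p\le\kappa$, and $p=\kappa$ requires $\gamma\not\equiv0$. Since $m=s+p$, both assertions follow.
\end{proof}

\begin{rem}
Thus $G_{4\kappa-1}=\{0\}$, and $2\kappa$-jets determine the elements of $Aut(M,0)$. For $\kappa=1$ this is a result of Tumanov \cite{Tu2}. We also recover the fact that $hol(Q,0)$ has finite dimension.
\end{rem}

It is known that the components of weight $\ge3$ lie in the radical of $hol(Q,0)$ (see \cite{MN,GM}). We draw the following consequence.

\begin{lem}\label{center}
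If $m\ge2$, there is $e\in\R^d\setminus\{0\}$ such that $\alpha(w+te)=\alpha(w)$ for all $w\in\C^d$ and $t\in\C$.
\end{lem}

\begin{proof}
Let $\mathfrak g=hol(Q,0)$ and let $\mathfrak r$ be its radical. Recall that $\mathfrak n=[\mathfrak g,\mathfrak r]$ is a nilpotent ideal \cite[Chapter II]{Ja}. For $Y\in G_\nu$, the operator $\ad X\ad Y$ raises weights by $2m-1+\nu\ge1$, so its trace vanishes. Thus $X$ is in the kernel of the Killing form, which is contained in $\mathfrak r$. Hence $(2m-1)X=[E,X]\in\mathfrak n$.

The center of $\mathfrak n$ is therefore a nonzero ideal of $\mathfrak g$, and it is graded because $E\in\mathfrak g$. A nonzero element of lowest weight in this ideal commutes with $G_{-1}$. By Lemma \ref{trans} it is of the form $e\cdot\partial_w$ with $e$ real. Since it commutes with $X$, the lemma follows.
\end{proof}

We now bound $d$ from below. The proof was suggested by the classical fact that a function of a matrix which is affine in the rank one directions is a combination of minors \cite{Ba}.

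\begin{prop}\label{lower}
Let $r\ge2$. If $m=2r-2$, then $d\ge r^2$. If $m=2r-1$, then $d\ge r^2+1$.
\end{prop}

\begin{proof}
Let $P(z,w)$ be a nonzero scalar component of $B(z,\alpha(w))$. Given $z_1,\dots,z_\ell$ and $\zeta_1,\dots,\zeta_\ell$ in $\C^n$, define, for $x\in\C^\ell$ and an $\ell\times\ell$ matrix $T$,
$$
L(T)=\sum_{i,j}T_{ij}B(z_i,\zeta_j),\qquad F(x,T)=P\Big(\sum_ix_iz_i,\ L(T)\Big).
$$
Let $\ell$ be the least integer for which $F\not\equiv0$ for some choice of vectors. It exists, since two bases of $\C^n$ give $F\not\equiv0$. A polynomial in the $z_i,\zeta_i$ which vanishes whenever all $\zeta_i=\bar z_i$ is zero, so we may take $\zeta_i=\bar z_i$. Then $\overline{L(T)}=L(T^*)$.

Let $e$ be as in Lemma \ref{center} and let $K=L^{-1}(\C e)$. The space $K$ is stable under $T\mapsto T^*$, and
\begin{equation}\label{K}
d-1\ge\ell^2-\dim K,\qquad F(x,T+N)=F(x,T)\quad\text{for }N\in K.
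\end{equation}

{\it Step 1: $m\le2\ell-1$.} Every $L(T)$ has the form $\sum_iB(z_i,\zeta_i')$. As $P$ is linear in $z$, there are an index $j$ and vectors $\zeta'_i$ for which the polynomial
$$
(t_1,\dots,t_\ell)\mapsto P\Big(z_j,\sum_it_iB(z_i,\zeta_i')\Big)
$$
is nonzero. It is homogeneous of degree $m$. Its degree is at most $2$ in each $t_i$ by \eqref{E3}, and at most $1$ in $t_j$ by \eqref{E2}. This proves Step 1, and shows that $\ell\ge2$.

{\it Step 2: $\dim K\le1$.} If $\det T=0$, write $T=\sum_{a<\ell}c_a\,{}^tb_a$ with column vectors $c_a,b_a$. Then
\begin{equation}\label{sing}
L(T)=\sum_{a<\ell}B(z'_a,\zeta'_a),\qquad z'_a=\sum_ic_{a,i}z_i,\quad\zeta_a'=\sum_jb_{a,j}\zeta_j.
\end{equation}
For every $y\in\C^\ell$, the vector $\sum_i(Ty)_iz_i$ is a combination of the $z_a'$. So $F(Ty,T)=0$ by the minimality of $\ell$. Since the determinant is irreducible,
$$
F(Ty,T)=\det T\cdot\Phi(y,T),
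$$
where $\Phi$ is a nonzero polynomial, linear in $y$. For $N\in K\setminus\{0\}$, \eqref{K} gives
\begin{equation}\label{pencil}
\det(T+tN)\,\Phi(y,T+tN)=F(Ty,T)+tF(Ny,T).
\end{equation}
For general $T$ we have $\Phi(\cdot,T)\ne0$, and $\det(T+tN)$ has degree $\rk N$ in $t$. Comparing degrees in \eqref{pencil} gives $\rk N=1$. If $Ny=0$, the right-hand side of \eqref{pencil} does not depend on $t$, which forces $\Phi(y,T)=0$ for general $T$. So the hyperplane $\ker N$ is the proper subspace $\{y:\Phi(y,\cdot)\equiv0\}$.

Thus the nonzero elements of $K$ have rank one and the same kernel. Since $K^*=K$, they also have the same image, and $\dim K\le1$.

{\it Step 3: if $K\neq\{0\}$, then $m\le2\ell-2$.} Let $N\in K\setminus\{0\}$. Choose a general $T$ and a root $t$ of $\det(T+tN)$. Then $F(\cdot,T+tN)=F(\cdot,T)\ne0$. By \eqref{sing}, $\alpha$ is nonzero at a sum of $\ell-1$ values of $B$. As in Step 1, \eqref{E3} gives $m\le2(\ell-1)$.

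Altogether, either $d\ge\ell^2+1$ and $m\le2\ell-1$, or $d\ge\ell^2$ and $m\le2\ell-2$. If $m=2r-2$, then $\ell\ge r$ in both cases. If $m=2r-1$, then $\ell\ge r$ in the first case and $\ell\ge r+1$ in the second. The proposition follows.
\end{proof}

\begin{prop}\label{upper}
Let $r\ge2$. If $m=2r-2$, then $d\le(n-r)^2+1$.
\end{prop}

\begin{proof}
By Proposition \ref{kappa}, $\kappa\ge r$. If $\delta_1\ge r$, Lemma \ref{delta} gives $d\le(n-r)^2$. Otherwise, the same lemma gives
$$
\kappa=r,\qquad\delta_j=r-j\quad(1\le j\le r),\qquad d\le(n-r+1)^2.
$$
We assume this from now on. Since $d\ge r^2$ by Proposition \ref{lower}, we have $n>r$.

{\it Step 1: $B(Z,\C^n)=\C^d$ for a general subspace $Z$ of codimension $r$.} This is a Zariski open condition, and it is equivalent to $B(\C^n,\bar Z)=\C^d$. So it is enough to find one subspace of codimension $r$ which works on either side. We follow the two cases of Proposition \ref{kappa}.

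Assume (I). Take general $z_1,\dots,z_r$. For each $i$, the space $\{z_j:j\ne i\}^\perp$ is a line $\C\eta_i$, and $B(z_i,\eta_i)\ne0$ because $\delta_r=0$. Hence $\eta_1,\dots,\eta_r$ are linearly independent. Next take general $\zeta_1,\dots,\zeta_{r-1}$. Then $\zeta_1$ is not in the span of the $\eta_i$, and for each $i$ the value of $\theta$ at $(z_j)_{j\ne i}$ and $(\zeta_1,\dots,\zeta_{r-1})$ is a nonzero multiple of $\eta_i$. Let $Z'$ be a complement of the span of the $\eta_i$ which contains $\zeta_1$.

Let $\lambda$ be a linear form on $\C^d$ vanishing on $B(\C^n,Z')$, and put $A=\lambda\circ B$. By \eqref{E1}, $A(z,\Delta_{z,\zeta_1}\alpha)=0$ for all $z$ and $w$. Differentiating with respect to $z$ in the direction $y$ and applying $\Delta_{z,\zeta_1}$, we obtain
$$
A(y,\Delta^2_{z,\zeta_1}\alpha)=-\Delta_{y,\zeta_1}A(z,\Delta_{z,\zeta_1}\alpha)=0
$$
for all $y,z,w$. It follows that $A(\cdot,\eta_i)=0$ for all $i$. As $A(\cdot,Z')=0$ as well, we get $A=0$ and $\lambda=0$. Therefore $B(\C^n,Z')=\C^d$.

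Assume (II). Take general $\zeta_1,\dots,\zeta_r$. As above, the lines $\C y_i={}^\perp\{\zeta_j:j\ne i\}$ are independent. Next take general $z_1,\dots,z_r$. Then $z_r$ is not in the span of the $y_i$, and for each $i$ the value of $\gamma$ at $(z_1,\dots,z_r)$ and $(\zeta_j)_{j\ne i}$ is a nonzero multiple of $y_i$. Let $Z$ be a complement of the span of the $y_i$ which contains $z_r$.

If $\lambda$ vanishes on $B(Z,\C^n)$ and $A=\lambda\circ B$, then \eqref{E1} gives $A(\beta(z_r,w),\cdot)=0$ for all $w$. Hence $A(y_i,\cdot)=0$ for all $i$, and again $\lambda=0$. This proves Step 1.

{\it Step 2: conclusion.} Since $\dim B(z,\C^n)\le n-r+1$ for all $z$, Step 1 gives $r^2\le d\le(n-r)(n-r+1)$. So $n-r\ge r\ge2$. We may therefore choose $Z$ as in Step 1 and containing a general pair $z_1,z_2$. The spaces $\{z_1\}^\perp$ and $\{z_2\}^\perp$ have dimension $r-1$, and their intersection has dimension $r-2$. Their sum thus has dimension $r$. Let $Z'$ be a complement of it.

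Put $W=\C^d/B(Z,Z')$. For $z\in Z$, the map $B(z,\cdot)$ induces a linear map
$$
R_z:\C^n/Z'\to W,
$$
which depends linearly on $z$. By Step 1, the images of the $R_z$ span $W$. For $z,z'\in Z$ near $z_1,z_2$ respectively, $\{z\}^\perp$ and $\{z'\}^\perp$ project onto two distinct hyperplanes of $\C^n/Z'$, on which $R_z$ and $R_{z'}$ respectively vanish. In particular, $\rk R_z\le1$ on an open subset of $Z$, hence on all of $Z$.

Suppose that $W\ne\{0\}$, and fix $z$ near $z_1$ with $R_z\ne0$. For $z'$ near $z_2$, the map $R_{z'}$ is either zero or of rank one with a kernel different from that of $R_z$. Since $R_z+R_{z'}$ has rank at most one, the image of $R_{z'}$ is contained in that of $R_z$. These $z'$ span $Z$, so $\dim W=1$. In all cases $d\le\dim B(Z,Z')+1\le(n-r)^2+1$.
\end{proof}

\section{The components $G_\mu$ for the extremal quadrics}

The examples are best written in matrix form. For $x\in\C^r$, consider the $r^2$ Hermitian forms
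\begin{equation}\label{forms}
\re(x_i\bar x_j),\quad\im(x_i\bar x_j)\quad(i<j),\qquad|x_1|^2,\dots,|x_r|^2,
\end{equation}
in this order, and attach a $w$-variable to each of them. We arrange these variables in a matrix $\Omega$. The entry $\Omega_{ii}$ is the variable attached to $|x_i|^2$. If $w',w''$ are attached to $\re(x_i\bar x_j)$ and $\im(x_i\bar x_j)$, we set $\Omega_{ij}=w'+iw''$ and $\Omega_{ji}=w'-iw''$. The corresponding equations \eqref{Q} then say that
$$
\Omega=U+ixx^*,\qquad U=U^*.
$$
Let $\adj$ denote the adjugate matrix. By Cramer's rule and the multilinearity of the determinant, these equations imply
\begin{equation}\label{cramer}
\begin{gathered}
\adj(\Omega)x=\adj(U)x,\qquad x^*\adj(\Omega)=x^*\adj(U),\\
\det\Omega=\det U+ix^*\adj(U)x.
\end{gathered}
\end{equation}

\begin{exa}\label{ex1}
Let $r\ge1$, $n\ge2r$ and $r^2\le d\le(n-r)^2+1$. Write $z=(x,x',y)\in\C^r\times\C^{n-2r}\times\C^r$. Complete the list \eqref{forms} to a basis $H_1,H_2,\dots$ of the Hermitian forms in $(x,x')$, and define $Q$ by
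$$
\im w_j=H_j(x,x')\quad(j<d),\qquad\im w_d=2\re(x^*y)+|x'|^2.
$$
The last form is nondegenerate and is the only one involving $y$, so $Q$ is Levi nondegenerate. For $(n,d)=(2r,r^2+1)$ this is the quadric of \cite{GM}, and for $r=2$ these are the quadrics of \cite{AB}. For a vector field $f\cdot\partial_y+g\,\partial_{w_d}$, condition \eqref{tan} reduces to $\im g=2\re(x^*f)$.

If $d>r^2$, all the entries of $\Omega$ are available, and we set
$$
X=\det\Omega\,\big(\adj(\Omega)x\big)\cdot\partial_y+(\det\Omega)^2\,\partial_{w_d}.
$$
On $Q$, the numbers $a=\det U$ and $b=x^*\adj(U)x$ are real. By \eqref{cramer},
$$
\im g=\im(a+ib)^2=2ab=2\re\big((a+ib)b\big)=2\re(x^*f).
$$
Hence $X\in G_{4r-2}\setminus\{0\}$.

If $d\ge r^2$, all the entries of $\Omega$ are available except possibly $\Omega_{rr}$. This entry occurs neither in the last row nor in the last column of $\adj(\Omega)$. With $\epsilon={}^t(0,\dots,0,1)$, we may therefore set
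$$
Y=i\,\big(\epsilon^*\adj(\Omega)x\big)\,\big(\adj(\Omega)\epsilon\big)\cdot\partial_y.
$$
By \eqref{cramer}, $x^*f=i\,|\epsilon^*\adj(U)x|^2$ on $Q$, which is purely imaginary. Hence $Y\in G_{4r-4}\setminus\{0\}$.
\end{exa}

\begin{exa}\label{ex2}
Every type $(n,d)$ carries a Levi nondegenerate quadric with $G_2\ne\{0\}$. For $d=1$, the sphere has the field $w(z\cdot\partial_z+w\partial_w)$. For $2\le d\le(n-1)^2+1$, use $X$ from Example \ref{ex1} with $r=1$.

As $(n-1)^2+1\ge2n-2$, only the range $2n-1\le d\le n^2$ remains. Consider the quadric $\Omega-\Omega^*=2izz^*$ of type $(n,n^2)$, and let $\Pi$ be the diagonal matrix with entries $1,0,\dots,0$. The field $(\Omega\Pi z)\cdot\partial_z+(\Omega\Pi\Omega)\cdot\partial_\Omega$ lies in $G_2$, because on the quadric
$$
\Omega\Pi\Omega-\Omega^*\Pi\Omega^*=2i\big((\Omega\Pi z)z^*+z(\Omega\Pi z)^*\big).
$$
Its coefficients involve only $z$ and the $2n-1$ variables in the first row and column of $\Omega$. Discard any $n^2-d$ of the other variables, together with their equations. The resulting quadric is Levi nondegenerate, and the field projects to a nonzero element of its component $G_2$.
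\end{exa}

\begin{proof}[Proof of Theorem \ref{weights}]
Part (1) follows from Propositions \ref{lower} and \ref{upper}, together with Lemma \ref{trans}. If \eqref{range} holds, then $r\le n$ because $d\le n^2$, and then $n\ge2r$ because $(r-1)^2+1<r^2$. So Example \ref{ex1} gives part (2).

By the definition of $k(n,d)$, for $r\ge2$ we have $k(n,d)\ge2r-1$ if and only if \eqref{range} holds. Likewise, $k(n,d)\ge2r$ if and only if \eqref{range} holds and $d>r^2$. Part (1) thus says that, for $j\ge3$, $G_{2j-3}\ne\{0\}$ implies $j\le k(n,d)$. Taking $j=k(n,d)+1$ and using Lemma \ref{trans}, we find that $G_\mu=\{0\}$ for $\mu\ge2k(n,d)-1$. The weight $2k(n,d)-2$ occurs by part (2) if $k(n,d)\ge3$, and by Example \ref{ex2} if $k(n,d)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{weights}, $G_{2k-1}=\{0\}$, so (1) follows from Proposition \ref{reduc}. For (2), take a quadric with a nonzero $X\in G_{2k-2}$. By Lemma \ref{ident}, the coefficients of $X$ are homogeneous of degree $k\ge2$. The flow of $X$ at a real time $t\ne0$ is then an element of $Aut(Q,0)$ of the form $\id+tX+O(|(z,w)|^{k+1})$. It is not the identity, but it has the $(k-1)$-jet of the identity.
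\end{proof}

We finish with CR maps which need not extend holomorphically.

\begin{coro}\label{CR}
Let $k=k(n,d)$, and let $M,M'$ be Levi nondegenerate generic submanifolds of type $(n,d)$ and of class $C^{2k+1}$. Then the germs at $0$ of CR diffeomorphisms $M\to M'$ of class $C^{2k+1}$ are determined by their $k$-jets at $0$.
\end{coro}

\begin{proof}
We use the following theorem of Tumanov \cite[Theorem 4.1]{Tu2}. If $\nu\ge1$ and $G_\nu=\{0\}$, a germ $(f,g)$ of a $C^{\nu+2}$ CR diffeomorphism between Levi nondegenerate submanifolds of class $C^{\nu+2}$ is determined by the Taylor terms of $f$ of weight $\le\nu$ and those of $g$ of weight $\le\nu+1$. By Theorem \ref{weights}, it applies with $\nu=2k-1$.

We may assume that $M'=M$ and that the CR diffeomorphism $h$ has the $k$-jet of the identity. As recalled in \cite[Section 4]{Tu2}, $h=\hat h+o(|(z,w)|^{2k+1})$ on $M$, where $\hat h$ is a holomorphic polynomial map. Since $M$ is generic, $\hat h-\id$ has no term of degree $\le k$. Suppose that its lowest nonzero component $Y$ has weight $\mu\le2k-2$. Then \eqref{scal} holds on $M_t$, and the proof of Proposition \ref{reduc} yields a contradiction. So $\hat h-\id$ has no component of weight $\le2k-2$, and Tumanov's theorem gives $h=\id$.
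\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. M. Aminev, V. K. Beloshapka, {\it Description of the lattice of exceptional CR types}, arXiv:2611.32204.

\bibitem{Ba} J. M. Ball, {\it Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1977), 337--403.

\bibitem{BER} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, {\it Real submanifolds in complex space and their mappings}, Princeton University Press, 1999.

\bibitem{Be1} V. K. Beloshapka, {\it Finite-dimensionality of the group of automorphisms of a real-analytic surface}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 437--442.

\bibitem{Be2} V. K. Beloshapka, {\it On exceptional quadrics}, Russ. J. Math. Phys. 29 (2022), 11--27.

\bibitem{Be3} V. K. Beloshapka, {\it On exceptional CR-quadrics: further developments}, arXiv:2609.08501.

\bibitem{BBM} F. Bertrand, L. Blanc-Centi, F. Meylan, {\it Stationary discs and finite jet determination for non-degenerate generic real submanifolds}, Adv. Math. 343 (2019), 910--934.

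\bibitem{BeM} F. Bertrand, F. Meylan, {\it Nondefective lifts of stationary discs and the $2$-jet determination problem}, arXiv:2611.26498.

\bibitem{BM} L. Blanc-Centi, F. Meylan, {\it Chern-Moser operators and weighted jet determination problems in higher codimension}, arXiv preprint, 2017.

\bibitem{CM} S. S. Chern, J. K. Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem{GM} J. Gregorovi\v c, F. Meylan, {\it Construction of counterexamples to the $2$-jet determination Chern-Moser theorem in higher codimension}, Math. Res. Lett. 29 (2022), 399--420.

\bibitem{Ja} N. Jacobson, {\it Lie algebras}, Interscience, 1962.

\bibitem{KZ} S.-Y. Kim, D. Zaitsev, {\it The equivalence and the embedding problems for CR-structures of any codimension}, arXiv:math/0108093.

\bibitem{MN} C. Medori, M. Nacinovich, {\it Levi-Tanaka algebras and homogeneous CR manifolds}, Compositio Math. 109 (1997), 195--250.

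\bibitem{Me} F. Meylan, {\it A counterexample to the $2$-jet determination Chern-Moser theorem in higher codimension}, arXiv:2003.11783.

\bibitem{Tu1} A. Tumanov, {\it Stationary discs and finite jet determination for CR mappings in higher codimension}, arXiv:1912.03782.

\bibitem{Tu2} A. Tumanov, {\it Infinitesimal automorphisms of quadrics and second jet determination for CR mappings}, arXiv:2207.05307.

\bibitem{Za} D. Zaitsev, {\it Germs of local automorphisms of real-analytic CR structures and analytic dependence on $k$-jets}, Math. Res. Lett. 4 (1997), 823--842.

\end{thebibliography}

\end{document}
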